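\documentclass[reqno,11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\U}{\mathbf U}
\newcommand{\M}{\mathbf M}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\Dc}{\mathcal D}

\begin{document}

\title[Short proofs for compressible self-similar flows]{Short proofs for steady compressible self-similar flows and their stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weng and Yuan classified steady compressible Euler flows that depend only on the polar angle. We give a short proof of their classification. An explicit constant pressure flow acts as a barrier, and the signs in three first order equations then carry the solution to the cone, with a positive lower bound for the cone angle. Their theorem on conic shocks with swirl follows by factoring a quadratic. We also obtain their smooth transonic flows with vorticity from one application of the implicit function theorem. This last result, as originally stated, fails for certain resonant boundary coefficients. We identify these and prove it for all other coefficients.
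\end{abstract}

\maketitle

\section{Introduction}

The steady motion of an inviscid polytropic gas in $\mathbb R^3$ obeys
\begin{equation}\label{euler}
\operatorname{div}(\rho\mathbf u)=0,\qquad
\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad
\operatorname{div}(\rho B\mathbf u)=0 .
\end{equation}
In terms of the density $\rho>0$, the entropy $A>0$ and the exponent $\gamma>1$, the pressure, the sound speed and the Bernoulli function are
\[
p=A\rho^\gamma,\qquad c^2=\gamma A\rho^{\gamma-1},\qquad B=\frac12|\mathbf u|^2+\frac{c^2}{\gamma-1}.
\]
In spherical coordinates $(r,\theta,\varphi)$ write $\mathbf u=U_1\mathbf e_r+U_2\mathbf e_\theta+U_3\mathbf e_\varphi$, and put $\U=(U_1,U_2,U_3)$ and $\Dc=U_2\p_\theta+\frac{U_3}{\sin\theta}\p_\varphi$. For $C^1$ flows independent of $r$, the system \eqref{euler} reads
\begin{equation}\label{pde}
\begin{cases}
\p_\theta(\rho U_2\sin\theta)+\p_\varphi(\rho U_3)+2\rho U_1\sin\theta=0,\\
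\Dc U_1=U_2^2+U_3^2,\\
(\Dc+U_1)U_2+\rho^{-1}\p_\theta p=U_3^2\cot\theta,\\
(\Dc+U_1)(U_3\sin\theta)+\rho^{-1}\p_\varphi p=0,\\
\Dc A=0 .
\end{cases}
\end{equation}
Given the last equation, the three middle ones, weighted by $U_1$, $U_2$ and $U_3/\sin\theta$, add up to $\Dc B=0$. So where $U_2\ne0$ the third equation may be replaced by $\Dc B=0$. If the flow depends on $\theta$ alone, then with $P:=p'/\rho$ we obtain
\begin{equation}\label{ode}
\begin{cases}
(\rho U_2\sin\theta)'=-2\rho U_1\sin\theta,\\
U_2U_1'=U_2^2+U_3^2,\\
U_2(U_2'+U_1)=U_3^2\cot\theta-P,\\
U_2(U_3\sin\theta)'=-U_1U_3\sin\theta,\\
U_2A'=0 .
\end{cases}
\end{equation}

For $U_3\equiv0$ these flows go back to Busemann \cite{bus} and Taylor--Maccoll \cite{tm}; see Courant--Friedrichs \cite{cf}, and \cite{lqsy,llp} for recent rigorous treatments. Weng and Yuan \cite{wy} allowed swirl. Their main theorem on \eqref{ode}, \cite[Theorem 2.1]{wy}, describes the solutions of the initial value problem. They went on to construct attached conic shocks \cite[Theorem 2.7]{wy} and nearby smooth transonic solutions of \eqref{pde} with vorticity \cite[Theorem 4.2]{wy}. The constant pressure solutions in their classification are the degree zero case of the homogeneous axisymmetric flows with straight streamlines described by Shvydkoy \cite[Section 2.1]{shv}.

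We give simpler proofs of these three theorems, for which we know of no proofs other than those in \cite{wy}. The linear mixed type estimates of \cite[Section 3]{wy} are a separate topic and are not treated here. No result of \cite{wy} is assumed.

The core of the original proof of the classification is a continuity argument for thirteen simultaneous inequalities. It relies on differential equations for the component Mach numbers. We keep the quantities $g_1,g_2,g_3$ of \cite{wy} and rederive the identities for them that we need, but dispense with those equations and that argument. The explicit flow fixes the sign of $g_2$, hence of the pressure gradient. The mass equation then keeps the polar Mach number below one, and one component of the momentum equation keeps the flow away from the axis. Flows with and without swirl are handled together, both here and in the shock problem.

The transonic flows of \cite{wy} come from the deformation-curl decomposition of \cite{wx} and an iteration on five unknowns and the vorticity. We use streamline coordinates, in which two unknowns remain and the implicit function theorem applies directly. No iteration, remainder formula or contraction estimate is needed. Such coordinates are standard for plane steady flows, see Chen--Chen--Feldman \cite{ccf}, and Chen--Xin--Zang \cite{cxz} combined them with the implicit function theorem to locate a vortex line. Our linearized problem reduces to an elliptic equation for the radial velocity, as in \cite{wy}.

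This equation has resonances, at which \cite[Theorem 4.2]{wy} is false. We show this by passing to the linearized limit, as Weng and Yang \cite[Theorem 1.6]{wyang} did for spiral flows, and we prove the theorem in every other case. All changes to the original statements are listed in Remarks \ref{rem1} and \ref{rem3}.

Section \ref{s2} contains the classification and the shock solutions. Section \ref{s3} treats flows that depend on both angles.

\section{Self-similar flows past an infinite circular cone}\label{s2}

\subsection{Smooth flows depending on the polar angle}

We begin with the initial value problem.

\medskip
{\bf Problem I.} Given $\theta_0\in(0,\frac\pi2]$, find a smooth solution of \eqref{ode} with
\[
(\rho,U_1,U_2,U_3,A)(\theta_0)=(\rho_0,U_{01},U_{02},U_{03},A_0),\qquad U_{01}\ge0,\quad U_{02}\ne0 .
\]

Let $q_0=|\U(\theta_0)|$, $c_0=c(\theta_0)$ and $\M=(M_1,M_2,M_3)=\U/c$. The velocity components away from the axis and along it are
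\[
g_1=U_1\sin\theta+U_2\cos\theta,\qquad g_3=U_1\cos\theta-U_2\sin\theta,
\]
and we set
\begin{equation}\label{g2}
g_2=U_2g_1+U_3^2\cos\theta=|\U|^2\cos\theta-U_1g_3 .
\end{equation}
While $U_2\ne0$, the functions $A$ and $B$ are constant and $P=c^2\rho'/\rho$. The first equation of \eqref{ode} then reads $U_2'=-2U_1-U_2\cot\theta-U_2P/c^2$. Inserting this in the third gives
\begin{equation}\label{P}
(1-M_2^2)P\sin\theta=g_2 .
\end{equation}
Thus \eqref{ode} can be solved for the derivatives, with a smooth right-hand side, on
\[
\mathcal R=\{(\theta,\rho,\U):\ 0<\theta<\pi,\ \rho>0,\ U_2\ne0,\ M_2^2\ne1\}.
\]
The second and third equations of \eqref{ode} also combine to
\begin{equation}\label{cyl}
U_2g_1'=\frac{U_3^2}{\sin\theta}-P\cos\theta,\qquad U_2g_3'=P\sin\theta .
\end{equation}

\begin{theorem}\label{th1}
If $M_2^2(\theta_0)\ne1$, Problem I has a unique solution near $\theta_0$, and the following hold.
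\begin{enumerate}[(1)]
\item If $M_2^2(\theta_0)>1$, the flow remains supersonic as long as $M_2^2$ has not reached $1$.
\item Suppose $g_2(\theta_0)=0$, and put
\[
W=g_3(\theta_0),\qquad N(\theta)=W^2-q_0^2\cos^2\theta,\qquad \theta_{\min}=\arccos\frac{|W|}{q_0}.
\]
Then $0\le\theta_{\min}<\theta_0$. On $(\theta_{\min},\pi-\theta_{\min})$ Problem I has exactly one solution, namely $\rho\equiv\rho_0$, $A\equiv A_0$ and
\begin{equation}\label{expl}
U_1=\frac{q_0^2\cos\theta}{W},\qquad U_2=-\frac{N}{W\sin\theta},\qquad U_3^2=\frac{(q_0^2-W^2)N}{W^2\sin^2\theta},
\end{equation}
where $U_3$ has the sign of $U_{03}$. Both $U_2$ and $U_3$ tend to $0$ at the two endpoints. Moreover:
\begin{enumerate}[(a)]
\item if $\theta_0<\frac\pi2$, then $U_{01}>0>U_{02}$ and $W=q_0^2\cos\theta_0/U_{01}$;
\item if $\theta_0=\frac\pi2$, then $U_{01}=0$, $W=-U_{02}$ and $\sin\theta_{\min}=|U_{03}|/q_0$.
\end{enumerate}
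\item Suppose $M_2^2(\theta_0)<1$, $U_{02}<0$ and $g_2(\theta_0)<0$. There is a unique $\theta_*\in(0,\theta_0)$ such that the solution extends uniquely to $(\theta_*,\theta_0]$ with $U_2<0$, $M_2^2<1$ and $\rho'<0$, and $U_2,U_3\to0$ as $\theta\downarrow\theta_*$. It satisfies
\begin{equation}\label{bound}
\sin\theta_*\ge g_1(\theta_0)/q_0>0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem1}
This is \cite[Theorem 2.1]{wy}, with its two sets of formulas merged into \eqref{expl}. The hypothesis $M_2^2(\theta_0)\ne1$ is tacit there and cannot be dropped, by Remark \ref{rem2}. The inequality $\rho'>0$ printed in part (3) there is a misprint; compare \cite[Lemma 2.5]{wy}. By \eqref{expl}, $\theta_{\min}>0$ exactly when $U_{03}\ne0$. Our proof also covers two assertions that the original proof leaves open: that $\theta_*$ is strictly positive, and that uniqueness in (2) persists through points where $M_2^2=1$.
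\end{remark}

\begin{proof}[Proof of Theorem \ref{th1}]
The initial state lies in $\mathcal R$, which gives local existence and uniqueness. Part (1) holds because $|\M|\ge|M_2|$.

{\bf Step 1. The explicit flow.} Let $g_2(\theta_0)=0$. By \eqref{g2},
\[
U_{01}W=q_0^2\cos\theta_0,\qquad U_{01}U_{02}\sin\theta_0=-(U_{02}^2+U_{03}^2)\cos\theta_0 .
\]
These give (a), (b), $W\ne0$ and $N(\theta_0)=W^2(1-U_{01}^2/q_0^2)>0$. Hence $\theta_{\min}<\theta_0$. The functions \eqref{expl} satisfy
\[
g_3=W,\qquad U_2^2+U_3^2=\frac{q_0^2N}{W^2}=q_0^2-U_1^2=U_2U_1',\qquad \frac{N'}{N}=-\frac{2U_1}{U_2}.
\]
So they take the initial values, $B$ is constant, $g_2\equiv0$, the second equation of \eqref{ode} holds, and $U_2,U_3$ vanish with $N$ at the endpoints. The first and fourth equations hold because $U_2\sin\theta$ and $(U_3\sin\theta)^2$ are constant multiples of $N$. The third follows from the constancy of $B$.

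{\bf Step 2. Proof of (3).} Let $(\theta_*,\theta_0]$ be the maximal backward interval on which the solution exists in $\mathcal R$. On it $U_2<0$ and $M_2^2<1$. Near a zero of $g_2$ the solution would coincide, by local uniqueness, with a flow of the form \eqref{expl}. The zero set of $g_2$ is therefore open and closed, so it is empty and $g_2<0$.

Now \eqref{P} gives $P<0$, that is, $\rho'<0$. Next \eqref{g2} gives $g_1>0$, and \eqref{cyl} gives $g_1'\le0$. Since $\rho\ge\rho_0$ and $B$ is constant, $|\U|\le q_0$. Hence
\[
q_0\sin\theta\ \ge\ U_1\sin\theta\ \ge\ g_1(\theta)\ \ge\ g_1(\theta_0)>0,
\]
which proves \eqref{bound} and $U_1>0$. By the mass equation,
\[
(\rho|U_2|)'=\rho\Big(U_1+\frac{g_1}{\sin\theta}\Big)>0 .
\]
As $\theta$ decreases, $\rho|U_2|$ thus decreases while $\rho$ and $c$ increase. So $|U_2|$ and $|M_2|$ decrease. Also $\rho$ is bounded above, because $B$ is constant. If $|U_2|$ had a positive limit at $\theta_*$, the solution would stay in a compact subset of $\mathcal R$, contrary to maximality. Therefore $U_2\to0$, and $U_3^2\cos\theta<|U_2|g_1$ gives $U_3\to0$. The angle $\theta_*$ is unique because it is the first zero of $U_2$ below $\theta_0$.

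{\bf Step 3. Uniqueness in (2).} A smooth solution could leave \eqref{expl} only at a point $\theta_1\ne\theta_0$ where $M_2^2=1$, and it has the same Taylor series as \eqref{expl} there. Differentiating the last expression in \eqref{g2}, and using $(|\U|^2)'=-2P$, \eqref{ode} and \eqref{cyl}, we find
\begin{equation}\label{g2p}
U_2g_2'=-U_1g_2-(U_1\sin\theta+2U_2\cos\theta)P .
\end{equation}
For the flow \eqref{expl},
\begin{equation}\label{mono}
|WU_2|=q_0^2\sin\theta-\frac{q_0^2-W^2}{\sin\theta}
\end{equation}
has a positive derivative with respect to $\sin\theta$. So $1-M_2^2$ has a simple zero at $\theta_1$, unless $\theta_1=\frac\pi2$. In that case the zero is double, but $U_1\sin\theta+2U_2\cos\theta$ vanishes too. In both cases \eqref{P} and \eqref{g2p} give $|g_2'|\le C|g_2|/|\theta-\theta_1|$ near $\theta_1$.

Thus $g_2^2|\theta-\theta_1|^{-2C}$ does not increase as $\theta$ moves away from $\theta_1$. It tends to $0$ at $\theta_1$, where $g_2$ vanishes to infinite order. Hence $g_2=P=0$ near $\theta_1$. With $P=0$ the three middle equations of \eqref{ode} form a regular system for $\U$, so the solution does not leave \eqref{expl}.
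\end{proof}

\begin{remark}\label{rem2}
Let $M_2^2(\theta_0)=1$. If $g_2(\theta_0)\ne0$, there is no solution, by \eqref{P}. If $g_2(\theta_0)=0$, then \eqref{expl} is still a solution, but there may be another. To see this, multiply the vector field of \eqref{ode} on $\mathcal R$ by $\Delta=1-M_2^2$. The result has the form $\Delta X_1+g_2X_2$ with $X_1,X_2$ smooth near the initial state. Its linearization there acts on $(d\Delta,dg_2)$ by
\[
\begin{pmatrix}-2(1+2\beta)\cot\theta_0&(\gamma+1)/(c_0^2\sin\theta_0)\\0&(\beta-1)\cot\theta_0\end{pmatrix},\qquad \beta=\frac{U_{03}^2}{U_{02}^2}.
\]
For $\beta>1$ and $\theta_0<\frac\pi2$ there is thus a smooth unstable curve. On its tangent $dg_2$ and $d\Delta$, hence also $d\theta$, are nonzero. It is the graph of a second solution.
\end{remark}

\subsection{Supersonic flows with an attached conic shock}

We now join the flows of parts (2) and (3) by a shock.

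\medskip
{\bf Problem II.} Given $(\rho,U_1,U_2,U_3,A)(\frac\pi2)=(\rho_0,0,U_{02},U_{03},A_0)$ with $U_{02}<0$, and a cone angle $\theta_*$, find $\theta_b$ and smooth solutions of \eqref{ode} on $[\theta_b,\frac\pi2]$ (superscript $-$) and on $(\theta_*,\theta_b]$ (superscript $+$) such that $U_2^+(\theta_*)=0$ and, at $\theta_b$,
\begin{equation}\label{rh}
[\rho U_2]=[\rho U_2U_1]=[\rho U_2U_3]=[\rho U_2^2+p]=[B]=0,\qquad p^+>p^- .
\end{equation}

Assume $a_1^2:=U_{02}^2/c_0^2>1$. The incoming flow is \eqref{expl} with $W=-U_{02}$. By \eqref{mono}, $\tau(\theta):=(M_2^-)^2$ increases strictly from $0$ to $a_1^2$ on $(\theta_{\min},\frac\pi2]$. Define $\underline\theta$ by $\tau(\underline\theta)=1$. The function
\[
H(\tau)=\frac{q_0^2}{c_0^2}-\frac{1}{\gamma+1}\Big(2\gamma\tau+3-\gamma-\frac2\tau\Big),\qquad\tau>0,
\]
decreases strictly to $-\infty$, and $H(1)>0$. Let $a_\sharp^2>1$ be its zero. These constants are the same as in \cite[Theorem 2.7]{wy}.

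\begin{theorem}\label{th2}
Suppose that $a_1^2>1$ and
\begin{equation}\label{cond}
(\gamma-1)q_0^4t^2+\big(2c_0^2U_{02}^2-(3\gamma-1)U_{03}^2q_0^2\big)t+2\gamma U_{03}^4>0\qquad(0<t<1).
\end{equation}
Then each $\theta_b\in(\underline\theta,\frac\pi2)$ is the shock position of a solution of Problem II for some $\theta_*\in(0,\theta_b)$, and $U_3^+(\theta_*)=0$. In particular, Problem II is solvable for all $\theta_*$ in a nonempty set $D\subset(0,\frac\pi2)$.
\begin{enumerate}[(1)]
\item If $a_\sharp^2\ge a_1^2$, then $|\M^+(\theta_b)|>1$.
\item If $a_\sharp^2<a_1^2$, let $\theta_\sharp\in(\underline\theta,\frac\pi2)$ be the unique root of $\tau(\theta_\sharp)=a_\sharp^2$. Then $|\M^+(\theta_b)|-1$ is positive, zero or negative according as $\theta_b<\theta_\sharp$, $\theta_b=\theta_\sharp$ or $\theta_b>\theta_\sharp$.
\end{enumerate}
\end{theorem}

\begin{proof}
All quantities are evaluated at $\theta_b$. We first recall the classical normal shock relations. With $\eta=U_2^+/U_2^-$, the first four conditions in \eqref{rh} say that $U_1,U_3$ are continuous, $\rho^+=\rho_0/\eta$ and $p^+-p^-=\rho_0c_0^2\tau(1-\eta)$. The fifth becomes
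\[
(1-\eta)\big((\gamma+1)\tau\eta-(\gamma-1)\tau-2\big)=0 .
\]
So \eqref{rh} is solvable exactly when $\tau>1$, that is, $\theta_b>\underline\theta$. In that case
\begin{equation}\label{eta}
\eta=\frac{(\gamma-1)\tau+2}{(\gamma+1)\tau}\in(0,1),\qquad (c^+)^2-(U_2^+)^2=c_0^2\eta(\tau-1)>0 .
\end{equation}

As a polynomial in $U_2$, $g_2=U_2^2\cos\theta_b+U_1U_2\sin\theta_b+U_3^2\cos\theta_b$ has the root $U_2^-$. Its other root is therefore $U_3^2/U_2^-$, and
\[
g_2^+=-(1-\eta)\,(U_2^+U_2^--U_3^2)\cos\theta_b .
\]
Put $t=\sin^2\theta_b$, so that $N=q_0^2t-U_{03}^2$. By \eqref{expl} and \eqref{eta},
\[
(\gamma+1)U_{02}^2\,t\,(U_2^+U_2^--U_3^2)=(\gamma-1)N^2+2c_0^2U_{02}^2t-(\gamma+1)U_{03}^2N,
\]
which is the left side of \eqref{cond}. Hence $g_2^+<0$, and Theorem \ref{th1}(3) supplies the downstream flow and $\theta_*$. Finally, \eqref{eta} gives
\[
|\U^+|^2-(c^+)^2=q_0^2-c_0^2\tau-c_0^2\eta(\tau-1)=c_0^2H(\tau).
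\]
Parts (1) and (2) follow, since $\tau$ increases from $1$ to $a_1^2$ on $(\underline\theta,\frac\pi2)$.
\end{proof}

\section{Smooth transonic flows with vorticity depending on both angles}\label{s3}

Fix a smooth solution of \eqref{ode} on $[\theta_-,\theta_+]\subset(0,\frac\pi2)$, marked by bars, with entropy $A_0$ and Bernoulli constant $B_0$, such that
\[
\bar U_1>0,\quad 0<\bar U_2<\bar c,\quad \bar U_3\equiv0,\quad |\bar\M(\theta_{so})|=1\ \text{ for some }\theta_{so}\in(\theta_-,\theta_+).
\]
Such flows exist by Theorem \ref{th1}, and they include the backgrounds of \cite{wy}. By \eqref{P}, $\bar\rho'>0$. So $|\bar\M|^2=2B_0/\bar c^2-2/(\gamma-1)$ has a negative derivative.

Let $\T=\mathbb R/2\pi\mathbb Z$, $\E=(\theta_-,\theta_+)\times\T$ and $\alpha\in(0,1)$. We solve \eqref{pde} in $\E$ under the boundary conditions of \cite{wy}:
\begin{align}
&B=B_0+\epsilon B_{in},\qquad A=A_0+\epsilon A_{in}&&\text{on }\theta=\theta_-,\label{bc1}\\
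&\frac{\p_\varphi U_1}{\sin\theta}-U_3=\epsilon K_{in}&&\text{on }\theta=\theta_-,\label{bc2}\\
&U_2-\mu_\pm U_1=\bar U_2-\mu_\pm\bar U_1+\epsilon w_\pm&&\text{on }\theta=\theta_\pm.\label{bc3}
\end{align}
Here $B_{in},A_{in},w_\pm\in C^{2,\alpha}(\T)$, $K_{in}\in C^{1,\alpha}(\T)$ and $\mu_\pm\in\mathbb R$. The left side of \eqref{bc2} equals $r\,\mathbf e_\theta\cdot\operatorname{curl}\mathbf u$.

Define the ordinary differential operators $Q=\bar U_2\p_\theta+\bar U_1$ and
\[
Lv=\frac{\sin\theta}{\bar\rho}\,\p_\theta\Big[\bar\rho\sin\theta\Big(\p_\theta v-\frac{\bar U_2}{\bar c^2}Qv\Big)\Big]+2\sin^2\theta\Big(v-\frac{\bar U_1}{\bar c^2}Qv\Big).
\]
We shall only use that $L=k_2\p_\theta^2+k_1\p_\theta+k_0$ with smooth $k_j(\theta)$ and $k_2=(1-\bar M_2^2)\sin^2\theta>0$. For integers $n\ge0$, let $f_n$ solve
\[
Lf_n=n^2f_n,\qquad f_n(\theta_-)=1,\qquad f_n'(\theta_-)=\mu_- .
\]
We call $(\mu_-,\mu_+)$ \emph{resonant} if $f_n'(\theta_+)=\mu_+f_n(\theta_+)$ for some $n$.

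\begin{theorem}\label{th3}
The following hold for the problem \eqref{pde}, \eqref{bc1}--\eqref{bc3}.
\begin{enumerate}[(1)]
\item Let $(\mu_-,\mu_+)$ be nonresonant. There are $\epsilon_0,\delta,C>0$, depending only on the background, $\alpha$, $\mu_\pm$ and the data, such that for $0<\epsilon\le\epsilon_0$ there is a solution with
\begin{equation}\label{est}
\|(\U-\bar\U,B-B_0,A-A_0)\|_{C^{2,\alpha}(\overline\E)}\le C\epsilon .
\end{equation}
It is the only solution for which this norm is at most $\delta$. Its sonic points form a cone $\theta=s(\varphi)$ with $\|s-\theta_{so}\|_{C^2(\T)}\le C\epsilon$. Its vorticity is not identically zero if $(K_{in},A_{in}',B_{in}')\not\equiv0$.
\item If $(\mu_-,\mu_+)$ is resonant, there are smooth data with $K_{in}\equiv1$ such that, for every $C$, no solution satisfies \eqref{est} once $\epsilon$ is small enough.
\item For each $\mu_-$, the resonant values of $\mu_+$ form a sequence tending to $+\infty$.
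\end{enumerate}
\end{theorem}

\begin{remark}\label{rem3}
In \cite[Theorem 4.2]{wy}, existence and uniqueness with \eqref{est} are claimed whenever $\mu_->0$ and $\mu_+>\kappa\mu_-$, where $\kappa>0$ depends on the background. By (2) and (3) the claim fails for infinitely many such $\mu_+$, and (1) proves it for all the others. The gap is at the end of the proof of \cite[Proposition 4.3]{wy}. There Hopf's lemma is applied to a condition $\p_\theta V+bV=0$ on $\theta=\theta_+$ with $b<0$, whereas $b>0$ is needed. Nonzero vorticity also requires some condition on the data, since zero data give the background.
\end{remark}

We use two facts of Schauder theory for a strictly elliptic operator with smooth coefficients on $\overline\E$, which we view as a plane annulus. If there is no zeroth order term, the Dirichlet problem with $C^\alpha$ source and $C^{2,\alpha}$ boundary values has a $C^{2,\alpha}$ solution \cite[Theorem 6.14]{gt}. A Robin problem with $C^\alpha$ source and $C^{1,\alpha}$ data has a unique $C^{2,\alpha}$ solution, provided the homogeneous problem has only the zero solution \cite[Section 6.7]{gt}. Introduce the Banach spaces
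\begin{align*}
\mathcal X&=\{(v,\zeta):\ v,\ \p_\theta v,\ \zeta\in C^{2,\alpha}(\overline\E)\},\\
\mathcal Y&=C^{1,\alpha}(\overline\E)^2\times C^{1,\alpha}(\T)\times C^{2,\alpha}(\T)^2,
\end{align*}
in which the periodic variable is called $y$.

\begin{proposition}\label{lin}
If $(\mu_-,\mu_+)$ is nonresonant, then for each $(h_1,h_2,h_3,h_\pm)\in\mathcal Y$ there is exactly one $(v,\zeta)\in\mathcal X$ with
\begin{equation}\label{linear}
\begin{cases}
Lv+\p_y\zeta=h_1,\qquad Q(\zeta-\p_yv)=h_2&\text{in }\E,\\
\zeta-\p_yv=h_3&\text{on }\theta=\theta_-,\\
\p_\theta v-\mu_\pm v=h_\pm&\text{on }\theta=\theta_\pm .
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
The function $z=\zeta-\p_yv$ is determined by the linear ODE $Qz=h_2$, $z(\theta_-,\cdot)=h_3$, and $z,\p_\theta z\in C^{1,\alpha}$. It remains to solve
\[
(L+\p_y^2)v=h_1-\p_yz,\qquad (\p_\theta v-\mu_\pm v)|_{\theta_\pm}=h_\pm .
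\]
For the homogeneous problem, the $n$th Fourier coefficient of $v$ is a multiple of $f_{|n|}$, and it vanishes by nonresonance. So there is a unique solution $v\in C^{2,\alpha}$.

Write the equation as $k_2\p_\theta^2v+\p_y^2v=G$, and note that $\p_\theta G\in C^\alpha$. Then $V=\p_\theta v$ is a weak solution of
\[
\p_\theta(k_2\p_\theta V)+\p_y^2V=\p_\theta G,\qquad V|_{\theta_\pm}=\mu_\pm v+h_\pm\in C^{2,\alpha}(\T).
\]
Weak solutions of this problem are unique by the energy identity, so $\p_\theta v\in C^{2,\alpha}$. Finally $\zeta=z+\p_yv$ lies in $C^{2,\alpha}$, because $\p_y\zeta=h_1-Lv$ and $\p_\theta\zeta=\p_\theta z+\p_y\p_\theta v$ lie in $C^{1,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
{\bf Step 1. Streamline coordinates.} For a flow near the background, let $\varphi=\Phi(\theta,y)$ be the integral curve of $\Dc$ through $(\theta_-,y)$. Regard all quantities as functions of $(\theta,y)$, and put $\sigma=U_3/U_2$ and $J=\p_y\Phi$. Then
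\begin{equation}\label{Phi}
\Phi=y+\int_{\theta_-}^\theta\frac{\sigma(t,y)}{\sin t}\,dt,\qquad \Dc=U_2\p_\theta,\qquad \p_\varphi=J^{-1}\p_y .
\end{equation}
The equations $\Dc A=\Dc B=0$ with \eqref{bc1}, and the second equation of \eqref{pde}, become
\[
A=A_0+\epsilon A_{in}(y),\qquad B=B_0+\epsilon B_{in}(y),\qquad U_2=\frac{\p_\theta U_1}{1+\sigma^2}.
\]
Together with $U_3=\sigma U_2$ and the definition of $B$, these express $\U$, $\rho$ and $p$ through $(\epsilon,U_1,\sigma)$. The first and fourth equations of \eqref{pde} and the conditions \eqref{bc2}, \eqref{bc3} become $F(\epsilon,U_1,\sigma)=0$, where
\begin{align*}
F_1&=\p_\theta(\rho U_2\sin\theta)+2\rho U_1\sin\theta+J^{-1}\rho U_2\,\p_y\sigma,\\
F_2&=(U_2\p_\theta+U_1)(U_3\sin\theta)+(J\rho)^{-1}\p_yp,\\
F_3&=(U_3\sin\theta-\p_yU_1)|_{\theta_-}+\epsilon K_{in}\sin\theta_-,\\
F_\pm&=\big(U_2-\bar U_2-\mu_\pm(U_1-\bar U_1)\big)|_{\theta_\pm}-\epsilon w_\pm .
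\end{align*}
Conversely, a zero of $F$ near $(0,\bar U_1,0)$ yields a solution through \eqref{Phi}.

The norms $\|(U_1-\bar U_1,\sigma)\|_{\mathcal X}$ in the new variables and $\|\U-\bar\U\|_{C^{2,\alpha}}$ in the old ones are comparable when either is small. Indeed, each controls $\|\Phi-y\|_{C^{2,\alpha}}$: the first by \eqref{Phi}, the second by the regularity of the flow of a $C^{2,\alpha}$ vector field. So $(\theta,y)\mapsto(\theta,\Phi)$ is a $C^{2,\alpha}$ diffeomorphism of $\overline\E$ near the identity. Composition with it or with its inverse is uniformly bounded on $C^{2,\alpha}$ and leaves the background unchanged.

{\bf Step 2. Proof of (1).} The map $F$ is built from bounded linear operators and pointwise smooth functions. It is therefore smooth from a neighborhood of $(0,\bar U_1,0)$ in $\mathbb R\times\mathcal X$ into $\mathcal Y$, and it vanishes at that point. Vary $(U_1,\sigma)$ there in the direction $\big(v,\zeta/(\bar U_2\sin\theta)\big)$, and denote variations by dots. Then
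\[
\dot\U=\Big(v,\ \p_\theta v,\ \frac{\zeta}{\sin\theta}\Big),\qquad \dot p=\bar c^2\dot\rho=-\bar\rho\,Qv .
\]
The variation of $J$ does not contribute, since it multiplies a $y$-derivative of the background. Hence
\begin{align*}
\dot F_1&=\frac{\bar\rho}{\sin\theta}(Lv+\p_y\zeta),&\dot F_2&=Q(\zeta-\p_yv),\\
\dot F_3&=(\zeta-\p_yv)|_{\theta_-},&\dot F_\pm&=(\p_\theta v-\mu_\pm v)|_{\theta_\pm}.
\end{align*}
By Proposition \ref{lin} this derivative is a bounded bijection $\mathcal X\to\mathcal Y$, hence an isomorphism. The implicit function theorem gives a locally unique zero of $F$ that depends smoothly on $\epsilon$. By Step 1 this proves existence, uniqueness and \eqref{est}.

In the original variables, $S=|\M|^2$ is $O(\epsilon)$-close in $C^2$ to $|\bar\M|^2$, whose derivative is negative. So $S=1$ exactly on a $C^2$ graph $\theta=s(\varphi)=\theta_{so}+O(\epsilon)$, and
\[
s'=-\frac{S_\varphi}{S_\theta}=O(\epsilon),\qquad s''=-\frac{S_{\varphi\varphi}+2S_{\theta\varphi}s'+S_{\theta\theta}(s')^2}{S_\theta}=O(\epsilon).
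\]
Suppose $\operatorname{curl}\mathbf u\equiv0$. Then $K_{in}\equiv0$, and Crocco's form of the momentum equation, $\mathbf u\times\operatorname{curl}\mathbf u=\nabla B-\frac{\rho^{\gamma-1}}{\gamma-1}\nabla A$, gives
\[
(\gamma-1)B_{in}'(y)=\rho(\theta,y)^{\gamma-1}A_{in}'(y).
\]
Since $\p_\theta\rho=\bar\rho'+O(\epsilon)>0$, this forces $A_{in}'\equiv B_{in}'\equiv0$.

{\bf Step 3. Proof of (2) and (3).} Let $f_n'(\theta_+)=\mu_+f_n(\theta_+)$. Take $A_{in}=B_{in}=w_-=0$, $K_{in}=1$ and $w_+=\cos n\varphi$, and suppose that solutions with \eqref{est} exist along a sequence $\epsilon\to0$. In the original variables, a subsequence of $(\U-\bar\U)/\epsilon$ converges in $C^2$ to a solution of the linearized problem. The second equation of \eqref{pde} shows that the limit has the form $(v,\p_\theta v,\zeta/\sin\theta)$. The computation of Step 2, with $y=\varphi$, shows that $(v,\zeta)$ solves \eqref{linear} with $h_1=h_2=h_-=0$, $h_3=-\sin\theta_-$ and $h_+=\cos ny$.

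Then $\zeta-\p_yv$ is independent of $y$, so $(L+\p_y^2)v=0$. Consequently $f=\int_\T v\cos ny\,dy$ is a multiple of $f_n$, and
\[
0=f'(\theta_+)-\mu_+f(\theta_+)=\int_\T\cos^2ny\,dy,
\]
which is absurd. This proves (2).

For (3), each $n$ gives at most one resonant $\mu_+$, since $f_n$ and $f_n'$ have no common zero. While $f_n>0$, the quotient $m=f_n'/f_n$ satisfies
\[
k_2(m'+m^2)+k_1m+k_0=n^2,\qquad m(\theta_-)=\mu_- .
\]
Fix $R>|\mu_-|$. For large $n$ we have $m'>2R/(\theta_+-\theta_-)$ wherever $|m|\le R$. Hence $m\ge\mu_-$, so $f_n$ never vanishes, and $m$ rises above $R$ before $\theta_+$ and stays there. Thus $f_n'(\theta_+)/f_n(\theta_+)\to+\infty$.

{\bf Step 4. The exit datum as a function of $\varphi$.} In $F_+$ the datum $w_+$ was read as a function of the label $y$, whereas \eqref{bc3} prescribes it as a function of $\varphi=\Phi(\theta_+,y)$. (At the entrance the two variables agree.) To complete (1) we must therefore replace $w_+(y)$ in $F_+$ by a function $\omega\in C^{2,\alpha}(\T)$ with
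\begin{equation}\label{exit}
\omega(y)=w_+(\Phi(\theta_+,y)).
\end{equation}
Treat $\epsilon\omega$ as a further parameter in Step 2. Then $(U_1,\sigma)$ is a smooth function of $(\epsilon,\epsilon\omega)$, and we need only solve \eqref{exit}. Let $\mathcal K$ be the closed ball of radius $R_0$ in $C^{2,\alpha}(\T)$, where $R_0$ bounds $\|w_+\circ\psi\|_{C^{2,\alpha}}$ for all $\psi$ with $\|\psi-y\|_{C^{2,\alpha}}\le1$. For small $\epsilon$ the right side of \eqref{exit} maps $\mathcal K$ into itself. Fix $\alpha'\in(0,\alpha)$. Step 2 applies equally with exponent $\alpha'$, and gives the same solution by local uniqueness. So this map is continuous for the $C^{2,\alpha'}$ topology, in which $\mathcal K$ is compact and convex. Schauder's fixed point theorem gives a solution of \eqref{exit}. All the estimates of Step 2 are uniform for $\omega\in\mathcal K$.

For uniqueness, let two solutions lie in the $\delta$-ball, and let $(v,\zeta)$ be the difference of their pairs $(U_1,\bar U_2\sigma\sin\theta)$. Their functions $\omega$ lie in $\mathcal K$, so both are $O(\epsilon)$-close to the background in $\mathcal X$. Put $d=\|(v,\p_\theta v,\zeta)\|_{H^1(\E)}$. Subtracting the two equations shows that $(v,\zeta)$ solves \eqref{linear} with
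\[
\|(h_1,h_2)\|_{L^2(\E)}+\|(h_3,h_-,h_+)\|_{H^{1/2}(\T)}\le C\epsilon d .
\]
Indeed, each $h_j$ is linear in the differences of $U_1,\p_\theta U_1,\sigma,\Phi$ (and, for $h_1,h_2$, their first derivatives), with coefficients that are $O(\epsilon)$ in $C^1$.

We claim that $d$ is at most a constant times the left side. Put $V=\p_\theta v$ and $z=\zeta-\p_yv$. The ODE for $z$ bounds $z$ and $\p_\theta z$ in $L^2$. The source $h_1-\p_yz$ of the Robin problem is then bounded in the dual of $H^1$, so the Fredholm alternative in $H^1$ and nonresonance bound $\|v\|_{H^1}$. Hence $V$, $\zeta$,
\[
k_2\p_\theta V+\p_y\zeta=h_1-k_1V-k_0v\quad\text{and}\quad\p_\theta\zeta-\p_yV=\p_\theta z
\]
are bounded in $L^2$, and $V|_{\theta_\pm}=\mu_\pm v+h_\pm$ is bounded in $H^{1/2}$. After subtracting an $H^1$ extension of these boundary values we may take $V|_{\theta_\pm}=0$. Then the Jacobian of $(V,\zeta)$ has integral zero, and
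\begin{multline*}
\int_\E k_2^{-1}(k_2\p_\theta V+\p_y\zeta)^2+(\p_\theta\zeta-\p_yV)^2\\
=\int_\E k_2(\p_\theta V)^2+(\p_yV)^2+(\p_\theta\zeta)^2+k_2^{-1}(\p_y\zeta)^2 .
\end{multline*}
This proves the claim. So $d\le C\epsilon d$, and $d=0$ for small $\epsilon$.
\end{proof}

\begin{remark}
Step 4 is the only part of the proof of (1) that goes beyond the implicit function theorem, and it is needed only because $w_+$ has the borderline regularity $C^{2,\alpha}$. If $w_+\in C^4(\T)$, then $\Phi\mapsto w_+(\Phi(\theta_+,\cdot))$ is continuously differentiable with values in $C^{2,\alpha}(\T)$. One may then put $w_+(\Phi(\theta_+,y))$ directly into $F_+$, and Steps 1 and 2 give the whole of (1).
\end{remark}

\end{document}
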